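\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Equivariant Contact Non-Squeezing via Borsuk--Ulam]
{Equivariant Contact Non-Squeezing via Fourier Series and the Borsuk--Ulam Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\Z_k$-equivariant contact non-squeezing theorem in $\R^{2n}\times S^1$, which implies that lens spaces are orderable, was proved by Milin with equivariant contact homology and by Sandon with equivariant homology of generating functions. We give a short proof that deduces it directly from the Borsuk--Ulam theorem, using an explicit function on a space of trigonometric polynomials.
\end{abstract}

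\maketitle

\section{Introduction}

A closed cooriented contact manifold is \textit{orderable}, in the sense of Eliashberg and Polterovich \cite{EP}, exactly when no contractible loop of its contactomorphisms is generated by a positive Hamiltonian. Real projective spaces have this property \cite{G,EP}, while the standard spheres of dimension at least $3$ do not \cite{EKP}. Eliashberg, Kim and Polterovich \cite{EKP} connected this question with the following embedding problem.

Let $S^1=\R/\Z$ and equip $\R^{2n}\times S^1$ with the contact form $\alpha=dz-\frac{ydx-xdy}{2}$. We identify $\R^{2n}$ with $\C^n$ by $w=x-iy$, and write
$$\widehat{B(R)}=\{\,(w,z)\in\C^n\times S^1\;|\;\pi|w|^2<R\,\}.$$
A \textit{squeezing} of $\widehat{B(R)}$ into $\widehat{B(R')}$ is an isotopy of contact embeddings of the closure of $\widehat{B(R)}$ into $\R^{2n}\times S^1$ that starts at the inclusion and ends at a map with image in $\widehat{B(R')}$. For $n>1$ and $R<1$, squeezings exist for every $R'>0$. They are built in \cite{EKP} from a positive contractible loop on $S^{2n-1}$.

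Fix now $k\geq2$ and integers $m_1,\dots,m_n$ coprime to $k$. The diagonal matrix with entries $e^{2\pi im_1/k},\dots,e^{2\pi im_n/k}$ generates a unitary $\Z_k$-action on $\C^n$, free away from the origin, and the quotient of the unit sphere is a lens space. (The coordinate $x+iy$ would give the same group of transformations.) We let $\Z_k$ act trivially on $S^1$, and call a squeezing \textit{equivariant} if all the embeddings in the isotopy commute with the action.

\begin{thm}[cf.\ \cite{Mi}, {\cite[Theorem 1.2]{S2}}]\label{main}
If $R'\leq\frac1l\leq R$ for some positive integer $l$, then there is no $\Z_k$-equivariant squeezing of $\widehat{B(R)}$ into $\widehat{B(R')}$. In particular, for every $R>0$ there is none once $R'$ is small enough.
\end{thm}

This result is due to Milin \cite{Mi}, who also showed that orderability of lens spaces follows from it. Her proof uses holomorphic curves, through an equivariant form of the contact homology of \cite{EKP}. The proof closest to ours is that of Sandon \cite{S2}. She establishes existence and uniqueness of invariant generating functions, defines from them equivariant homology groups of domains, and computes these groups for balls by Morse--Bott theory. Equivariant homology theories for other cyclic actions give non-squeezing at large scale \cite{Ch,F,FSZ}. Orderability of lens spaces has since been obtained also from a non-linear Maslov index \cite{GKPS} and from equivariant Floer cohomology \cite{CKZ}.

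The proof given here uses no holomorphic curves, no existence or uniqueness theorem for generating functions, and no homological invariant of contactomorphisms or domains. Besides textbook analysis, it needs only the Borsuk--Ulam theorem for cyclic groups.

\begin{thm}[\cite{D}, {\cite[Theorem 6.2.6]{Ma}}]\label{BU}
Let $\Z_k$, $k\geq 2$, act orthogonally on finite dimensional Euclidean spaces $U$ and $V$, freely away from the origins. If there is a continuous equivariant map from the unit sphere of $U$ to $V\setminus\{0\}$, then $\dim U\leq\dim V$.
\end{thm}

The argument goes as follows. Write $E_{p,q}$ for the space of trigonometric polynomials $\sum_{j=p}^q w_je^{2\pi ijt}$ with $w_j\in\C^n$. Pushing a screw motion of $\C^n\times S^1$ forward by a hypothetical squeezing, we get a path of contact vector fields. Each of them has an action function $A_s$, $s\in[0,1]$, which we restrict to $\R\times E_{-N,N'}$ for large $N$ and $N'$. We then construct equivariant maps
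\begin{equation}\label{chain}
\text{unit sphere of }E_{-N,\,l}\;\longrightarrow\;\{A_1<1\}\;\longrightarrow\;\{A_0<1\}\;\longrightarrow\;E_{-N,\,l-1}\setminus\{0\},
\end{equation}
contradicting Theorem \ref{BU}. The first map is given by a formula, the second is a flow, and the third is a linear projection.

Several ideas are borrowed. The action is the one of Herglotz's variational principle (see \cite{CCWY}, and \cite{OY} for a related functional in contact topology). Finite dimensional approximation of the action by Fourier series goes back to Rabinowitz \cite{R} and Conley and Zehnder \cite{CZ}. Comparison with quadratic forms through a Borsuk--Ulam type index underlies the work of Givental \cite{G} and of Ekeland and Hofer \cite{EH}. That sublevel sets at an \textit{integer} level survive conjugation is the key observation of Sandon \cite{S1}, building on Bhupal \cite{B}, and the level $1$ is the one used in \cite{S2}. What we add is a direct estimate (Lemma \ref{gap}), which takes the place of the theory of generating functions, and an explicit family of loops (Proposition \ref{sphere}), which takes the place of the computation of the homology of balls. The former starts with C\'ea's argument for Galerkin approximations \cite{Ce}. The latter is a regularized form of the classical inner--outer factorization \cite[Chapter 17]{Ru}.

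Section \ref{action} introduces the action and computes its derivatives. Section \ref{deformation} constructs the middle map in (\ref{chain}). The first map is described in \ref{loops}, and Theorem \ref{main} is proved in \ref{end}.

\section{The Herglotz Action on $\R^{2n}\times S^1$}\label{action}

Let $\langle\cdot,\cdot\rangle$ be the real Euclidean product on $\C^n$, and put $\lambda_w(v)=\frac12\langle iw,v\rangle$. Then $\alpha=dz-\lambda$ and $d\lambda(v,v')=\langle iv,v'\rangle$. Integrals in $t$ are always over $[0,1]$, and $\|\cdot\|$ is the norm of $L^2[0,1]$. The area of a smooth loop $w(t)=\sum w_je^{2\pi ijt}$ in $\C^n$ is
$$a(w)=\int\lambda_w(\dot w)\,dt=\pi\sum_j j\,|w_j|^2.$$

Let $X$ be a contact vector field on $\C^n\times S^1$, with $\C^n$-component $X^w$ and Hamiltonian $h=\alpha(X)$. Since $\mathcal{L}_X\alpha$ is a multiple of $\alpha$, Cartan's formula gives
\begin{equation}\label{cartan}
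dh=(\partial_zh)\,\alpha+d\alpha(\,\cdot\,,X).
\end{equation}
Given $z_0\in\R$ and a smooth loop $w$, let $z:[0,1]\to\R$ be the solution of
\begin{equation}\label{ode}
\dot z=\lambda_w(\dot w)+h(w,z),\qquad z(0)=z_0.
\end{equation}
It exists on the whole interval because $h$ is periodic in $z$. The path $\gamma=(w,z)$ in $\C^n\times S^1$ satisfies $\alpha(\dot\gamma)=h(\gamma)$. We define the \textbf{action} by
\begin{equation}\label{def}
A_h(z_0,w)=z(1)-z(0)=a(w)+\int h(\gamma)\,dt.
\end{equation}
Thus $A_h=1$ means that $\gamma$ closes up after one turn around $S^1$. Along $\gamma$ we consider the functions
$$\sigma=\dot w-X^w(\gamma),\qquad \mu(t)=\exp\int_t^1\partial_zh\big(\gamma(t')\big)\,dt'.$$
The first one measures how far $\gamma$ is from being an orbit of $X$. Indeed $\alpha$ vanishes on $\dot\gamma-X(\gamma)$, so
\begin{equation}\label{defect}
\dot\gamma-X(\gamma)=\big(\sigma,\lambda_w(\sigma)\big).
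\end{equation}

\begin{lemma}\label{variation}
For a smooth loop $v$ in $\C^n$, the derivative of $A_h$ at $(z_0,w)$ in the direction $\widetilde v=\big(\lambda_{w(0)}(v(0)),\,v\big)$ is
$$dA_h(\widetilde v)=\int\mu\,\langle iv,\sigma\rangle\,dt.$$
If $h$ depends smoothly on a parameter $s$, then $\partial_sA_h=\int\mu\,(\partial_sh)(\gamma)\,dt$.
\end{lemma}

\begin{proof}
Let $\xi(t)$ be the variation of $\gamma(t)$ induced by $\widetilde v$, and set $u=\alpha(\xi)$. By the choice of $\widetilde v$ we have $u(0)=0$. Since $w$ and $v$ are periodic, $dA_h(\widetilde v)=u(1)-u(0)$. Differentiating the identity $\alpha(\dot\gamma)=h(\gamma)$ gives $\dot u+d\alpha(\xi,\dot\gamma)=dh(\xi)$, which by (\ref{cartan}) reads
$$\dot u=(\partial_zh)\,u-d\alpha(\xi,\dot\gamma-X)=(\partial_zh)\,u+\langle iv,\sigma\rangle.$$
Hence $\frac{d}{dt}(\mu u)=\mu\langle iv,\sigma\rangle$, and the first formula follows by integration. The second is obtained in the same way, because $u=\partial_sz$ solves $\dot u=(\partial_zh)\,u+\partial_sh$ with $u(0)=0$.
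\end{proof}

The basic example is the screw motion $(w,z)\mapsto(e^{2\pi ibt}w,z+ct)$, which preserves $\alpha$. Its vector field, Hamiltonian and action are
\begin{equation}\label{screw}
X_0=(2\pi ibw,\,c),\qquad h_0=c-b\pi|w|^2,\qquad A_0(z_0,w)=c+\pi\sum_j(j-b)\,|w_j|^2.
\end{equation}

\section{Equivariant Deformation of Sublevel Sets}\label{deformation}

Throughout this section we fix real numbers $c>1$ and $b\notin\Z$, and a compactly supported $\Z_k$-equivariant contact isotopy $\psi_s$, $s\in[0,1]$, of $\C^n\times S^1$ with $\psi_0=\mathrm{id}$. With $X_0$ as in (\ref{screw}), put
$$X_s=(\psi_s)_{\ast}X_0,\qquad h_s=\alpha(X_s),\qquad A_s=A_{h_s}.$$
The symbols $\gamma$, $\sigma$ and $\mu$ now refer to $X_s$. Outside a fixed compact set we have $X_s=X_0$ and $h_s=h_0$. Therefore $\partial_zh_s$ and $\partial_sh_s$ are bounded, and so $\mu$, $1/\mu$ and $\partial_sA_s$ are bounded uniformly in $s$, $z_0$ and $w$.

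For integers $N'\geq N\geq1$ we restrict $A_s$ to the finite dimensional space $\R\times E_{-N,N'}$, on which $\Z_k$ acts through the values of $w$. Let $P$ be the orthogonal projection of $L^2([0,1],\C^n)$ onto $E_{-N,N'}$. It is complex linear and equivariant.

\subsection{An estimate at level one}

An orbit of $X_s$ cannot close up in time $1$ after one turn around $S^1$, because $c\neq1$. The next lemma is a quantitative form of this remark.

\begin{lemma}\label{gap}
There are $N\geq1$ and $\delta>0$ such that, for all $N'\geq N$ and $s\in[0,1]$, we have $\|P(\mu\sigma)\|\geq\delta$ at every point of $\R\times E_{-N,N'}$ where $A_s=1$.
\end{lemma}

\begin{proof}
We write $C$ for positive constants, changing from line to line, that are independent of $N$, $N'$, $s$, $z_0$ and $w$. Take a point where $A_s=1$. We may assume that $\|P(\mu\sigma)\|\leq1$. We have
\begin{equation}\label{split}
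\sigma=(\dot w-2\pi ibw)-Y,\qquad\text{where }\; Y(t)=(X_s^w-X_0^w)\big(\gamma(t)\big).
\end{equation}
The maps $X_s^w-X_0^w$ are supported in a fixed compact set, so $|Y|\leq C$ and $|\dot Y|\leq C|\dot\gamma|$. Since $\dot w-2\pi ibw$ lies in $E_{-N,N'}$, we have $\sigma=P\sigma-(Y-PY)$. Hence
$$\int\mu|\sigma|^2dt=\int\langle P(\mu\sigma),\sigma\rangle\,dt-\int\langle\mu\sigma,Y-PY\rangle\,dt,$$
and the Cauchy--Schwarz inequality and the bounds on $\mu$ and $1/\mu$ give
\begin{equation}\label{cea}
\|\sigma\|\leq C\,\big(\|P(\mu\sigma)\|+\|Y-PY\|\big).
\end{equation}

In particular $\|\sigma\|\leq C$, and so $\|\dot w-2\pi ibw\|\leq C$ by (\ref{split}). As $b\notin\Z$, we have $1+j^2\leq C(j-b)^2$ for all integers $j$. Thus $\sum(1+j^2)|w_j|^2\leq C$, which bounds both $\|\dot w\|$ and $\max|w|$. By (\ref{ode}) we get $\|\dot z\|\leq C$, and therefore $\|\dot Y\|\leq C$. Now $\gamma$ is closed, so $Y(0)=Y(1)$, and Parseval's identity gives $\|Y-PY\|\leq\|\dot Y\|/(2\pi N)$. So (\ref{cea}) improves to
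$$\|\sigma\|\leq C\,\big(\|P(\mu\sigma)\|+1/N\big).$$

Finally, consider the closed $1$-form $\eta_s=(\psi_s^{-1})^{\ast}dz$. Its coefficients are uniformly bounded, and $\eta_s(X_s)=c$. Moreover $\int_\gamma\eta_s=1$, because the loop $\psi_s^{-1}\circ\gamma$ is homotopic to $\gamma$. Using (\ref{defect}) and the bound on $\max|w|$ we find
$$c-1=\int\eta_s\big(X_s(\gamma)-\dot\gamma\big)\,dt\leq C\|\sigma\|\leq C\,\big(\|P(\mu\sigma)\|+1/N\big).$$
With this last constant $C$, it is enough to take $\delta=\min\{1,\frac{c-1}{2C}\}$ and $N\geq1/\delta$.
\end{proof}

\subsection{The flow}

The estimate allows us to carry the sublevel set at $1$ from one end of the isotopy to the other.

\begin{prop}\label{flow}
Let $N$ be as in Lemma \ref{gap}. For every $N'\geq N$ there is an equivariant diffeomorphism of $\R\times E_{-N,N'}$ that maps $\{A_1<1\}$ into $\{A_0<1\}$.
\end{prop}

\begin{proof}
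Choose $\Lambda$ with $\Lambda\delta^2>\sup|\partial_sA_s|$ and put $v_s=-i\Lambda P(\mu\sigma)$. In the notation of Lemma \ref{variation}, $\widetilde{v}_s$ is a smooth time-dependent vector field on $\R\times E_{-N,N'}$. It is equivariant, because applying an element of $\Z_k$ to $w$ leaves $z$ and $\mu$ unchanged and applies the same element to $\sigma$. By (\ref{split}), $\|v_s\|$ is at most a constant (depending on $N'$) times $1+\|w\|$. So along a trajectory $w$ stays bounded, and then so does the speed of $z_0$. The flow therefore exists on all of $[0,1]$, both forwards and backwards.

Let $x(s)$ be a trajectory. At any time when $A_s(x(s))=1$, Lemmas \ref{variation} and \ref{gap} give
$$\frac{d}{ds}A_s\big(x(s)\big)=\partial_sA_s+\Lambda\|P(\mu\sigma)\|^2>0.$$
Hence $A_0(x(0))\geq1$ implies $A_1(x(1))\geq1$. The required map is $x(1)\mapsto x(0)$.
\end{proof}

\section{Loops Near the Boundary of a Ball and Non-Squeezing}\label{balls}

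\subsection{A sphere of loops of small area}\label{loops}

A loop in $E_{-N,l}$ with $\pi\|w\|^2=r$ has area at most $lr$, but it may spend much of its time deep inside the ball $\{\pi|w|^2<r\}$. We will divide it by a holomorphic function so as to make its modulus nearly constant. This creates no frequencies below $-N$, and it almost preserves the bound on the area.

\begin{prop}\label{sphere}
Let $l$ and $N$ be positive integers, $0<r<1/l$ and $K\geq0$. Put
$$\Phi(w)=a(w)+K\int\max\big(0,\,r-\pi|w|^2\big)\,dt.$$
Then for some $N'\geq N$ there is a continuous equivariant map from the unit sphere $S$ of $E_{-N,l}$ to $\{\,w\in E_{-N,N'}\;|\;\Phi(w)<1\,\}$.
\end{prop}

\begin{proof}
Write the elements of $S$ as $\zeta^{-N}p(\zeta)$, where $\zeta=e^{2\pi it}$ and $p:\C\to\C^n$ is a non-zero polynomial of degree at most $N+l$. For $\epsilon>0$ the function $u=\frac12\log(|p|^2+\epsilon^2)$ is smooth on $\C$. It is subharmonic, being the logarithm of the norm of the holomorphic map $(p,\epsilon):\C\to\C^{n+1}$. Its circular mean $M(\rho)=\int u(\rho\zeta)\,dt$ is thus a convex function of $\log\rho$ (see \cite[Section 2.6]{Ra}). Since $M(\rho)\leq(N+l)\log\rho+O(1)$ as $\rho\to\infty$, it follows that
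$$M'(1)\leq N+l.$$

Let $u_j$ be the Fourier coefficients of $u$ on the unit circle. The series $F=u_0+2\sum_{j>0}u_j\zeta^j$ defines a holomorphic function on the unit disc, smooth up to the boundary, with $\operatorname{Re}F=u$ on the circle. Set
$$f=e^{-F}p=\sum_{j\geq0}f_j\zeta^j,\qquad g=e^{-F}(p,\epsilon)=\sum_{j\geq0}g_j\zeta^j.$$
On the unit circle $|g|=1$, so $\frac12|g|^2$ and $\log|g|=u-\operatorname{Re}F$ have the same radial derivative there. The circular mean of the harmonic function $\operatorname{Re}F$ does not depend on the radius. Therefore
\begin{equation}\label{degree}
\sum_jj\,|f_j|^2\leq\sum_jj\,|g_j|^2=\frac{d}{d\rho}\Big|_{\rho=1}\int\tfrac12|g(\rho\zeta)|^2dt=M'(1)\leq N+l.
\end{equation}

Consider the loop $w^p=\sqrt{r/\pi}\;\zeta^{-N}f(\zeta)$ and the number
$$\theta=\int\frac{\epsilon^2}{|p(\zeta)|^2+\epsilon^2}\,dt=\int\big(1-|f(\zeta)|^2\big)\,dt=1-\sum_j|f_j|^2.$$
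Since $|f|\leq1$ on the circle, (\ref{degree}) gives
$$\Phi(w^p)=r\sum_j(j-N)\,|f_j|^2+Kr\theta\leq lr+(N+K)\,r\theta.$$
Each $p$ has finitely many zeros, so $\theta$ decreases to $0$ as $\epsilon$ decreases to $0$. By Dini's theorem the convergence is uniform on the compact set $S$. As $lr<1$, we can fix $\epsilon$ such that $\sup_S\Phi(w^p)<1$.

The map $p\mapsto w^p$ is equivariant, because $F$ depends only on $|p|$. It is continuous from $S$ to the space of loops with the $\mathcal{C}^\infty$-topology, so the Fourier series of $w^p$ converges in $\mathcal{C}^1$, uniformly on $S$. This series has no frequencies below $-N$. Discarding the frequencies above a sufficiently large $N'$ thus keeps $\Phi<1$, and gives the required map.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Assume that $R'\leq1/l\leq R$ and that an equivariant squeezing of $\widehat{B(R)}$ into $\widehat{B(R')}$ exists. Its contact Hamiltonian is an invariant function, defined on the compact region of $[0,1]\times\C^n\times S^1$ swept out by the isotopy. We extend this function with compact support and average it over $\Z_k$. The result generates a compactly supported equivariant contact isotopy $\psi_s$ of $\C^n\times S^1$ that extends the squeezing.

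The map $\psi_1$ sends the compact set $\{\pi|w|^2\leq1/l\}$ into the open set $\widehat{B(1/l)}$. Hence there are $r<1/l<R_1$ such that $\psi_1$ sends $\{\pi|w|^2\leq R_1\}$ into $\widehat{B(r)}$. Choose $c$ and $b$ with
$$c>1,\qquad l-1<b<l,\qquad c/b\leq R_1,$$
and define $h_s$ and $A_s$ as in Section \ref{deformation}. Since $\psi_1^{\ast}\alpha$ is a positive multiple of $\alpha$, the functions $h_1\circ\psi_1$ and $h_0$ have the same sign. Thus $\{h_1\geq0\}=\psi_1\big(\{\pi|w|^2\leq c/b\}\big)$ is a compact subset of $\widehat{B(r)}$. It follows that $h_1\leq K\max(0,r-\pi|w|^2)$ everywhere for some $K\geq0$, and so by (\ref{def})
$$A_1(z_0,w)\leq\Phi(w).$$

Take $N$ from Lemma \ref{gap} and then $N'$ from Proposition \ref{sphere}. The map of Proposition \ref{sphere}, followed by $w\mapsto(0,w)$, is the first arrow in (\ref{chain}). Proposition \ref{flow} provides the second. For the third, note that by (\ref{screw}) the inequality $A_0(z_0,w)<1<c$ forces $w_j\neq0$ for some $j<b$, that is, for some $j\leq l-1$. So the projection $(z_0,w)\mapsto\sum_{j\leq l-1}w_je^{2\pi ijt}$ maps $\{A_0<1\}$ to $E_{-N,l-1}\setminus\{0\}$.

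The composition is a continuous equivariant map from the unit sphere of $E_{-N,l}$ to $E_{-N,l-1}\setminus\{0\}$. Both vector spaces are sums of copies of $\C^n$, so $\Z_k$ acts on them freely away from the origin. Since $\dim E_{-N,l}=\dim E_{-N,l-1}+2n$, this contradicts Theorem \ref{BU}. \qed

\end{document}
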